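\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\un}{\mathbf 1}
\newcommand{\calM}{\mathcal M}
\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}
\newcommand{\card}{\operatorname{card}}
\newcommand{\tolaw}{\xrightarrow[K\to\infty]{\mathcal D}}
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem*{Ass}{Assumption (A)}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\sc\Large Second Order Asymptotics and a Central Limit Theorem for Aldous's ``Up the River'' Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

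\begin{abstract}
\noindent In Aldous's ``Up the River'' problem, $K$ Brownian particles start at $1$, are absorbed at $0$, and share one unit of drift, which a controller allocates so as to save as many of them as possible. Tang and Tsai proved that about $4\sqrt{K/\pi}$ particles can be saved, and that this is achieved by always pushing the lowest one. We determine the next term. The optimal mean number of survivors is $4\sqrt{K/\pi}-cK^{3/14}+o(K^{3/14})$, where $c>0$ is given by the maximum of a fractional Brownian motion of index $1/4$ minus a parabola, and pushing the lowest particle is still optimal at this order. We also prove a Central Limit Theorem for the number of survivors under every nearly optimal strategy, and we find the limit law of the last absorption time.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B^1,\dots,B^K$ be independent standard Brownian motions. They drive $K$ particles which start from the point $1$ and are absorbed at the origin. A controller watches the particles and shares one unit of drift among them, so that
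\begin{equation}\label{model}
X^i_t=1+B^i_t+\int_0^t\phi^i_r\,dr\quad\text{for }t\le\tau_i,\qquad \phi^i_r\ge0,\qquad\sum_{i=1}^K\phi^i_r\le1,
\end{equation}
where $\tau_i$ is the first time at which $X^i$ reaches $0$. We study the number of particles that are never absorbed, and its largest possible mean:
$$U_K:=\card\{i:\tau_i=\infty\}\qquad\text{and}\qquad V_K:=\sup_\phi\E[U_K].$$
This is the ``Up the River'' problem of Aldous \cite{aldous}.\medskip

The naive allocation $\phi^i=1/K$ performs poorly. Each particle then escapes with probability $1-e^{-2/K}$, so fewer than two survive on average. The natural alternative is the following feedback rule.

\begin{Def}[Push-the-laggard]
The push-the-laggard system evolves as follows.
\begin{itemize}
\item Initialization: the $K$ particles are placed at $1$.
\item Evolution: the lowest surviving particle receives the whole drift, ties being broken by index, and the others move as Brownian motions.
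\item Absorption: a particle that reaches $0$ is removed for good, and the drift passes to the lowest remaining one.
\end{itemize}
\end{Def}

The case $K=2$ was studied by McKean and Shepp \cite{ms}. For large $K$, Aldous conjectured that push-the-laggard is asymptotically optimal and saves of the order of $\sqrt K$ particles. Tang and Tsai \cite{tt} proved this. They showed that for each $\varepsilon>0$, with probability tending to one,
\begin{align*}
U_K&\le4\sqrt{K/\pi}+K^{1/4+\varepsilon}&&\text{for any strategy,}\\
U_K&\ge4\sqrt{K/\pi}-K^{47/96+\varepsilon}&&\text{for push-the-laggard.}
\end{align*}
They also obtained the hydrodynamic limit, in which absorptions stop at time $K/2$. To our knowledge these bounds have not been improved. They leave three questions open: the size of the correction to $V_K$, the law of the fluctuations of $U_K$, and whether a more elaborate strategy beats push-the-laggard beyond the leading order. Fluctuation results exist for related models, such as the Atlas model in equilibrium \cite{dt} and particle approximations of the supercooled Stefan problem \cite{bfh}, but these involve no optimization over strategies.\medskip

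We answer the three questions. The correction to $V_K$ is of exact order $K^{3/14}$, push-the-laggard attains it with the optimal constant, and $U_K$ has Gaussian fluctuations of order $K^{1/4}$.\medskip

Our main tool comes from the work of C\'erou, Delyon, Guyader and Rousset \cite{cdgr} on Fleming--Viot systems with hard killing. Following Villemonais \cite{v14}, they test the particles against the killed semigroup run backward from the final time. They then read the quadratic variation of the resulting martingale from the sum of the \emph{squares} of the same observables, so that nothing has to be known about the particles near the boundary. In the present problem the first step gives an identity which is already the basis of \cite{tt}. The second step shows that the quadratic variations are asymptotically the same for all nearly optimal strategies, and this is what makes a second order expansion of $V_K$ accessible.

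Two other ingredients have classical models. A Gaussian limit with a lower order bias, given by the maximum of a process with parabolic drift, was found by Daniels \cite{daniels} for bundles of fibres; there the local process is Brownian (see also \cite{groeneboom}). Our treatment of the lowest particle imitates the passage from the Stefan problem to an obstacle problem, and the usual non-degeneracy argument for the latter \cite{friedman}.\medskip

Section~\ref{sec:main} states the results and gives an application. Section~\ref{sec:proof} contains the proofs, apart from some routine estimates which are collected in Section~\ref{sec:app}.

\section{Main result}\label{sec:main}

\subsection{Notation and assumptions}

The supremum defining $V_K$ runs over the strategies that satisfy the following condition.

\begin{Ass}
The process $(B^1,\dots,B^K)$ is a Brownian motion with respect to some filtration, and $\phi$ is progressively measurable for this filtration and satisfies \eqref{model}. For $t\ge\tau_i$ we set $X^i_t=0$ and $\phi^i_t=0$.
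\end{Ass}

\begin{Rem}\label{girsanov}
The drifts are bounded, so Girsanov's theorem applies on finite horizons. It provides a weak solution, unique in law, for push-the-laggard. It also shows that $\P(\tau_i=t)=\P(X^i_t=x)=0$ for all $t,x>0$ under any strategy.
\end{Rem}

Let $(Y_v)_{v\in\R}$ be a two-sided fractional Brownian motion of index $1/4$, that is, the continuous centered Gaussian process with $Y_0=0$ and $\E[(Y_v-Y_{v'})^2]=|v-v'|^{1/2}$. We set
$$\Gamma:=\max_{v\in\R}(Y_v-v^2)\qquad\text{and}\qquad\xi:=\operatorname*{argmax}_{v\in\R}(Y_v-v^2).$$
The maximum is attained and integrable, by the proof of Proposition~\ref{local}(i) below, and $\E[\Gamma]\ge\E[(Y_1-1)_+]>0$. The maximizer is almost surely unique. Indeed, a continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have nonzero variance, almost surely does not attain its supremum twice \cite[Lemma 2.6]{kp}.

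The two scales that appear below are
$$\sigma_K:=2^{9/7}(K/\pi)^{3/14}\qquad\text{and}\qquad\theta_K:=(2\pi K^6)^{1/7}.$$
We write $S_K$ for the last absorption time, with $S_K=0$ if there is none.

\subsection{Main result}

\begin{The}\label{value}
As $K\to\infty$,
$$V_K=4\sqrt{K/\pi}-2^{9/7}\,\E[\Gamma]\,(K/\pi)^{3/14}+o(K^{3/14}).$$
The same expansion holds for $\E[U_K]$ under push-the-laggard.
\end{The}

The fluctuations are larger than this correction, and they are the same for all good strategies.

\begin{The}\label{clt}
(i) For any sequence of strategies satisfying Assumption (A) and $\E[U_K]\ge4\sqrt{K/\pi}-o(K^{1/4})$, one has
$$\frac{U_K-4\sqrt{K/\pi}}{K^{1/4}}\tolaw\calN\Big(0,\frac4{\sqrt\pi}\Big).$$
(ii) Under push-the-laggard, $\operatorname{Var}(U_K)\sim4\sqrt{K/\pi}$, and the convergence in (i) holds jointly with
$$\frac{S_K-K/2}{\theta_K}\tolaw\xi,$$
the two limits being independent.
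\end{The}

\begin{Rem}
Theorem~\ref{value} says that no strategy gains more than $o(K^{3/14})$ particles on average over push-the-laggard. It does not say that push-the-laggard is exactly optimal for a given $K$. We know no closed form for $\E[\Gamma]$.
\end{Rem}

\subsection{Example: the late losses}

In the hydrodynamic limit, no particle is lost after time $K/2$. The next result describes the losses that do occur around that time.

\begin{Cor}\label{late}
Under push-the-laggard, for every $v\in\R$,
$$\frac{\card\{i:K/2+v\theta_K<\tau_i<\infty\}}{\sigma_K}\tolaw\Gamma-\max_{w\le v}(Y_w-w^2).$$
\end{Cor}

Thus the transition takes place in a time window of length $K^{6/7}$, during which of the order of $K^{3/14}$ particles are absorbed.

\section{Proof}\label{sec:proof}

\subsection{Overview}

Put $n=\sqrt K$. From now on time is divided by $n^2$ and space by $n$, without change of notation, so that
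$$dX^i_t=\un_{t<\tau_i}\,(dB^i_t+n\phi^i_t\,dt),\qquad X^i_0=1/n.$$
We write $N_t=\card\{i:\tau_i>t\}$, $U=U_K$, $S=S_K/K$, $\sigma=\sigma_K$ and $\delta=\theta_K/K=(2\pi)^{1/7}n^{-2/7}$. The constants $c,C>0$ are absolute, $C_q$ depends only on $q$, and $n$ is taken large enough.\medskip

The proof rests on an identity
$$N_s+D(s)=A(s)+M(s),$$
where $A$ is deterministic, $M(s)$ is the terminal value of a martingale, and $D(s)\ge0$ measures the drift that has been wasted. Hence $U\le\inf(A+M)$ for every strategy. At distance $h$ from $s=1/2$, the function $A$ exceeds its value at $1/2$ by about $nh^2$, while $M$ varies by about $\sqrt n\,h^{1/4}$. These two terms balance for $h$ of order $\delta$, where both are of order $\sigma$. Sections~\ref{sec:mart} to~\ref{sec:upper} make this precise for arbitrary strategies.

It then remains to show that push-the-laggard attains the infimum up to $o(\sigma)$. For this we prove in Sections~\ref{sec:unif} to~\ref{sec:waste} that $D$ is small whenever an absorption occurs.

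\subsection{Martingale decomposition}\label{sec:mart}

Let $p_r(x)=(2\pi r)^{-1/2}e^{-x^2/2r}$, and let $Q^r$ be the semigroup of Brownian motion killed at $0$. The survival probability is $u_r(x)=Q^r\un(x)=2\int_0^xp_r(y)\,dy$, with $u_0=\un_{(0,\infty)}$. For $s>0$, define
\begin{align*}
A(s)&:=n^2u_s(1/n)+2n\int_0^sp_r(0)\,dr,\\
D(s)&:=2n\int_0^s\Big(p_{s-t}(0)-\sum_i\phi^i_t\,p_{s-t}(X^i_t)\Big)dt,\\
R(s)&:=N_s+D(s),\qquad M(s):=R(s)-A(s).
\end{align*}
Since $D\ge0$, we have
\begin{equation}\label{basic}
U\le N_t\le R(s)\qquad\text{for all }0<s\le t.
\end{equation}
By \eqref{hk1}, $D$ also satisfies the pathwise bound
\begin{equation}\label{holder}
|D(s)-D(s')|\le Cn|s-s'|^{1/2}.
\end{equation}
The limit of $A/n$ is
$$a(s):=2p_s(0)+2\int_0^sp_r(0)\,dr=\sqrt{2/\pi}\,\big(s^{-1/2}+2s^{1/2}\big).$$
On $[1/8,\infty)$ one has $|A-na|\le C/n$ and $|a'|\le C$. The function $a$ decreases on $(0,1/2]$, increases afterwards, and
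\begin{equation}\label{parabola}
a(\tfrac12+h)=\frac4{\sqrt\pi}+\frac2{\sqrt\pi}h^2+O(|h|^3).
\end{equation}

\begin{Lem}\label{decomp}
For each $s>0$, $M(s)$ is almost surely the terminal value of the bounded continuous martingale
$$M^s_t:=\sum_i\int_0^{t\wedge s\wedge\tau_i}2p_{s-r}(X^i_r)\,dB^i_r.$$
In particular, $\E[D(s)]\le A(s)-\E[U]$.
\end{Lem}

\begin{proof}
Since $u_r(0)=0$ and $\partial_ru_r=\frac12u_r''$, It\^o's formula gives, for $t<s$,
\begin{equation}\label{ito}
\sum_iu_{s-t}(X^i_t)=n^2u_s(1/n)+2n\int_0^t\sum_i\phi^i_r\,p_{s-r}(X^i_r)\,dr+M^s_t.
\end{equation}
All terms other than $M^s_t$ are bounded. By Remark~\ref{girsanov}, the left side tends to $N_s$ as $t\uparrow s$. The last claim follows from \eqref{basic}.
\end{proof}

\subsection{Quadratic variation estimates}

The two lemmas of this section use the device of \cite{cdgr}: a bracket is recovered from It\^o's formula for a square or a product.

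\begin{Lem}\label{moments}
Let $(w^i_t)_{t\le s}$, $1\le i\le K$, be continuous processes with values in $[0,1]$ and deterministic initial values. Assume that $dw^i_t=\chi^i_t\,(dB^i_t+n\phi^i_t\,dt)$ with $|\chi^i_t|\le\kappa(t)$, for a deterministic integrable function $\kappa$. Then $m_t=\sum_i\int_0^t\chi^i\,dB^i$ satisfies, for $q\ge2$,
$$\|m_s\|_q\le C_q\sqrt b,\qquad\text{where }b=1+\sum_iw^i_0+n\int_0^s\kappa(t)\,dt.$$
\end{Lem}

\begin{proof}
The martingale $m$ is bounded, so $y=\|\langle m\rangle_s\|_q$ is finite. Summing the identities $d[w^i(1-w^i)]=(1-2w^i)\,dw^i-d\langle w^i\rangle$, and using $\sum_i\phi^i\le1$, we get
$$\langle m\rangle_s\le b+\sum_i\int_0^s(1-2w^i_t)\chi^i_t\,dB^i_t.$$
The last martingale has bracket at most $\langle m\rangle_s$. The Burkholder--Davis--Gundy inequality gives $y\le b+C_q\sqrt y$, so $y\le C_qb$. A second use of this inequality concludes the proof.
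\end{proof}

\begin{Cor}\label{incr}
For every strategy and all $s,s'\ge1/8$,
$$\|M(s)\|_q\le C_q\sqrt{na(s)},\qquad\|M(s)-M(s')\|_q\le C_q\big(1+\sqrt n\,|s-s'|^{1/4}\big).$$
\end{Cor}

\begin{proof}
For the first bound, take $w^i_t=u_{s-t}(X^i_t)$. For the second, let $h=s'-s>0$ and take
$$w^i_t=u_{s-t\wedge s}(X^i_{t\wedge s})-u_{s'-t}(X^i_t)\in[0,1],\qquad t\le s'.$$
Then $\sum_iw^i_0\le Cn\min(h,1)\le Cn\sqrt h$, and \eqref{hk1} allows us to choose $\kappa$ with $\int\kappa\le C\sqrt h$.
\end{proof}

The next estimate identifies the brackets. The strategy enters only through the wasted drift.

\begin{Lem}\label{bracket}
For every strategy and $1/4\le s\le s'\le1$,
\begin{multline*}
\E\Big|\langle M^s,M^{s'}\rangle_\infty-na(s')+2n\sqrt{2(s'-s)/\pi}\Big|\\
\le C\Big(\sqrt n+\sqrt{n\,\E[D(s)]}+\E[D(s')]\Big).
\end{multline*}
\end{Lem}

\begin{proof}
Let $w^i_t=u_{s-t}(X^i_t)$ and $\tilde w^i_t=u_{s'-t}(X^i_t)$, so that $\tilde w^i_t\le w^i_t$ and $w^i_s\tilde w^i_s=\tilde w^i_s$. The product rule on $[0,s]$ gives
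$$\sum_i\tilde w^i_s=\sum_iw^i_0\tilde w^i_0+\langle M^s,M^{s'}\rangle_\infty+m_s+J.$$
The first term on the right is at most $C$. The martingale $m$ has bracket at most $2\langle M^s\rangle+2\langle M^{s'}\rangle$, so $\E|m_s|\le C\sqrt n$. The drift term satisfies
$$0\le J\le4n\int_0^sp_{s-t}(0)\sum_i\phi^i_t\,u_{s-t}(X^i_t)\,dt.$$
Now $u_r(x)^2\le\min(1,x^2/r)\le C(1-e^{-x^2/2r})$, while
$$2n\int_0^sp_{s-t}(0)\sum_i\phi^i_t\Big(1-e^{-(X^i_t)^2/2(s-t)}\Big)dt\le D(s).$$
The Cauchy--Schwarz inequality therefore yields $J\le C\sqrt{nD(s)}$. Finally, \eqref{ito} with horizon $s'$, taken at time $s$, shows that
$$\sum_i\tilde w^i_s=A(s')-2n\int_0^{s'-s}p_r(0)\,dr+M^{s'}_s-D',$$
where $0\le D'\le D(s')$ and $\E|M^{s'}_s|\le C\sqrt n$. The integral equals $\sqrt{2(s'-s)/\pi}$, and the result follows.
\end{proof}

\subsection{The limit near the critical time}

The scales have been chosen so that
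\begin{equation}\label{scales}
\sigma=\frac2{\sqrt\pi}\,n\delta^2\qquad\text{and}\qquad\sigma^2=4\sqrt{2/\pi}\;n\delta^{1/2}.
\end{equation}
On the interval $J_n=\{v:\frac12+\delta v\in[\frac14,1]\}$, define
$$\Pi_n(v):=\frac{R(\frac12)-R(\frac12+\delta v)}\sigma,\qquad\Gamma_n:=\sup_{v\in J_n}\Pi_n(v)\ge0.$$

\begin{Pro}\label{local}
Consider any sequence of strategies.
\begin{itemize}
\item[(i)] The variables $\Gamma_n$ are bounded in $L^2$, and for every $\lambda>0$,
$$\lim_{b\to\infty}\limsup_n\P\Big(\sup_{v\in J_n,\ |v|\ge b}\Pi_n(v)\ge-\lambda\Big)=0.$$
\item[(ii)] Assume that $\E[U]\ge na(\frac12)-O(\sigma)$. Then the pair $(M(\frac12)/\sqrt n,\Pi_n)$ converges in law, for uniform convergence on compact sets, to a $\calN(0,4/\sqrt\pi)$ variable and an independent copy of $(Y_v-v^2)_{v\in\R}$. Moreover $\E[\Gamma_n]\to\E[\Gamma]$.
\end{itemize}
\end{Pro}

\begin{proof}
(i) Let $\widehat M$ be the linear interpolation of $M$ along the grid $s_k=\frac12+kn^{-2}$. Since $N$ is nonincreasing, \eqref{holder} gives
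\begin{equation}\label{sandwich}
M(s_{k+1})-C\le M(s)\le M(s_k)+C\qquad\text{for }\tfrac18\le s_k\le s\le s_{k+1}.
\end{equation}
By Corollary~\ref{incr}, it follows that $\|\sup_{[1/4,1]}|M-\widehat M|\|_q\le C_qn^{2/q}$ for every $q\ge2$. We can thus write $\Pi_n=Y_n-\alpha_n+\varepsilon_n$, where $\sup|\varepsilon_n|\to0$ in $L^2$ and
$$Y_n(v)=\frac{\widehat M(\frac12)-\widehat M(\frac12+\delta v)}\sigma,\qquad\alpha_n(v)=\frac{n\big(a(\frac12+\delta v)-a(\frac12)\big)}\sigma.$$
By \eqref{parabola} and \eqref{scales}, $\alpha_n(v)\to v^2$ locally uniformly, and $\alpha_n(v)\ge cv^2$ on $J_n$. Corollary~\ref{incr} also gives $\|Y_n(v)-Y_n(v')\|_8\le C|v-v'|^{1/4}$. By Kolmogorov's criterion, $(Y_n)$ is tight and
$$\E\Big[\sup_{|v|\le b}|Y_n(v)|^8\Big]\le Cb^2.$$
Consider the shell $2^j\le|v|\le2^{j+1}$. For $j$ large, depending on $\lambda$, the probability that $Y_n-\alpha_n$ exceeds $-2\lambda$ on it is at most $C2^{-14j}$. For all $j\ge0$, the second moment of $\sup(Y_n-\alpha_n)_+$ over it is at most $C2^{-10j}$. Summing over $j$ proves (i). The same bounds hold for $Y_v-v^2$.\medskip

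(ii) Fix $v,v'$ and let $s=\frac12+\delta v$, $s'=\frac12+\delta v'$. By Lemma~\ref{decomp} and \eqref{parabola}, $\E[D(s)]$ and $\E[D(s')]$ are $O(n^{3/7})$. Lemma~\ref{bracket} and \eqref{scales} then give
$$\langle M^s,M^{s'}\rangle_\infty=\frac{4n}{\sqrt\pi}-\frac{\sigma^2}2|v-v'|^{1/2}+O(n^{5/7})\quad\text{in }L^1,$$
and $n^{5/7}=o(\sigma^2)$. So the terminal brackets of the martingales $(M^{1/2}-M^s)/\sigma$ converge in probability to the covariances of $Y$. Their brackets with $M^{1/2}/\sqrt n$ tend to $0$, and the bracket of the latter tends to $4/\sqrt\pi$.

If the terminal brackets of continuous martingales started from $0$ converge in probability to a constant, then their terminal values converge in law to the corresponding centered Gaussian variable, by the Dambis--Dubins--Schwarz representation \cite[Chapter V]{ry}. Applied to linear combinations, this gives convergence of the finite-dimensional laws. Tightness and (i) give the remaining assertions.
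\end{proof}

\subsection{The upper bound and the Central Limit Theorem}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{value}]
For each $K$, choose a strategy with $\E[U]\ge V_K-1$. Take a subsequence along which $(\E[U]-na(\frac12))/\sigma$ tends to its upper limit. If that limit is $-\infty$, there is nothing to prove. Otherwise Proposition~\ref{local}(ii) applies along the subsequence. By \eqref{basic} we have $U\le R(\frac12)-\sigma\Gamma_n$, so
$$\E[U]\le A(\tfrac12)-\sigma\E[\Gamma_n]=\frac{4n}{\sqrt\pi}-\sigma\E[\Gamma]+o(\sigma).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}(i)]
The nonnegative variable $R(\frac12)-U$ has mean $o(\sqrt n)$, so $U=na(\frac12)+M(\frac12)+o(\sqrt n)$ in $L^1$. It dominates $D(\frac12)$, so Lemma~\ref{bracket} shows that $\langle M^{1/2}\rangle_\infty/n\to4/\sqrt\pi$ in $L^1$. We conclude as in Proposition~\ref{local}(ii).
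\end{proof}

\subsection{Time uniform estimates}\label{sec:unif}

In the rest of Section~\ref{sec:proof}, the strategy is push-the-laggard. Let $Z_t=\min\{X^i_t:\tau_i>t\}$, with $\min\emptyset=\infty$. This process is right-continuous and upper semicontinuous. We set
$$\Delta_t:=\frac{D(t)}n=2\int_0^t\big(p_r(0)-p_r(Z_{t-r})\big)dr,\qquad G(t,x):=\card\{i:0<X^i_t\le x\}.$$
The derivative of $Q^r\un_{(0,x]}$ at the point $y$ is
$$g_r(x,y):=2p_r(y)-p_r(x-y)-p_r(x+y).$$
We define $\calM(t,x)$, for all $t>0$ and $x\ge0$, by
\begin{equation}\label{count}
G(t,x)=I(t,x)+n\int_0^tg_r(x,Z_{t-r})\,dr+\calM(t,x),
\end{equation}
where
$$I(t,x):=n^2Q^t\un_{(0,x]}(1/n)=n^2\int_{-1/n}^{1/n}\big(p_t(y)-p_t(x+y)\big)dy.$$
As in Lemma~\ref{decomp}, for fixed $(t,x)$ the variable $\calM(t,x)$ is the terminal value of the martingale associated with $w^i_r=Q^{t-r}\un_{(0,x]}(X^i_r)$. Lemma~\ref{moments} and \eqref{hk2} give
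\begin{equation}\label{countmom}
\|\calM(t,x)\|_q\le C_q\big(1+I(t,x)+nx\big)^{1/2}.
\end{equation}

Let $L=n^{1/1000}$. The following lemma is proved in Section~\ref{sec:good}.

\begin{Lem}\label{good}
There is an event $\Omega_n$, with $\P(\Omega_n^c)=O(n^{-k})$ for every $k$, on which:
\begin{itemize}
\item[(a)] $N_{n^{-2}}\ge1$, and $|B^i_t-B^i_{t'}|\le L\max(|t-t'|,n^{-100})^{1/2}$ for all $i$ and all $t,t'\le L+1$;
\item[(b)] $|M(t)|\le L^2\sqrt n$ and $|M(t)-M(t')|\le L(1+\sqrt n\,|t-t'|^{1/4})$ for all $t,t'\in[\frac14,L]$;
\item[(c)] $|\calM(t,x)|\le L(1+I(t,x)+nx)^{1/2}$ for all $t\in[n^{-2},L]$ and $x\in[0,L^2]$;
\item[(d)] $S\le L$.
\end{itemize}
\end{Lem}

Until the end of Section~\ref{sec:waste}, we argue pathwise on $\Omega_n$. The drifts are nonnegative, so (a) limits the speed at which a particle can go down. Considering the particle absorbed at time $S$, we get $Z_t\le L^2$ for all $t<S$. Before time $1/2$ there is a much better bound.

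\begin{Lem}\label{early}
Let $\mu\in[n^{-1/5},1/10]$ and $\zeta=L(n\mu^2)^{-1/3}$. Then $Z_t\le\zeta$ and $\Delta_t\le2\zeta$ for all $t\le\frac12-\mu$.
\end{Lem}

\begin{proof}
By \eqref{hk3}, the bound on $\Delta$ follows from the bound on $Z$. Suppose that $t=\inf\{r:Z_r>\zeta\}$ is at most $\frac12-\mu$. By (a), $Z\le(L+2)/n$ on $[0,n^{-2}]$, so $t\ge n^{-2}$. We have $G(t,x)=0$ for all $x<\zeta$. Write $I=I(t,\zeta)$. Letting $x\uparrow\zeta$ in \eqref{count} and (c), and using Lemma~\ref{glem}, we obtain
\begin{equation}\label{earlyineq}
I-2n\min\big(\zeta,\zeta^2p_t(0)\big)\le L(1+I+n\zeta)^{1/2}.
\end{equation}
For $y\ge-1/n$ one has $p_t(\zeta+y)\le p_t(y)e^{-\zeta(\zeta-2/n)/2t}$, so
$$I\ge n^2u_t(1/n)\big(1-e^{-\zeta(\zeta-2/n)/2t}\big).$$
If $t\le\zeta$, this gives $I\ge cn\sqrt\zeta$. If $t>\zeta$, it gives
$$I\ge\frac{n\zeta^2p_t(0)}t\,(1-\eta),\qquad\eta=C\Big(\frac1{n^2t}+\frac1{n\zeta}+\frac{\zeta^2}t\Big).$$
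Here $\eta=o(1)$, and $\eta=o(\mu)$ when $t\ge1/4$. Therefore $2t/(1-\eta)\le1-\mu$.

In both cases $I\ge cn\zeta^2$, and the left side of \eqref{earlyineq} is at least $\mu I$. The right side is at most $CL\sqrt{I/\zeta}$. This forces $\mu^2n\zeta^3\le CL^2$, whereas $\mu^2n\zeta^3=L^3$.
\end{proof}

We use two instances of this lemma. With $\mu=1/10$, it gives a bound $\zeta_0=100^{1/3}Ln^{-1/3}$ on $[0,\frac25]$. With $\mu=n^{-1/5}$, it gives a bound $\zeta_1=Ln^{-1/5}$ on $[0,\frac12-n^{-1/5}]$.

The first instance and (b) show that $N_t/n=a(t)+o(1)$ uniformly on $[\frac14,\frac25]$, where $a$ is strictly decreasing. Hence
\begin{equation}\label{frequent}
\text{each subinterval of $[\tfrac14,\tfrac25]$ of length $\tfrac1{100}$ contains an absorption time.}
\end{equation}
This allows us to pass from absorption times to arbitrary times.

\begin{Lem}\label{interp}
Let $t_*\in[\frac14,\frac{39}{100}]$, and assume that $\Delta_s\le b$ at all absorption times $s\ge t_*$. Then $\Delta_t\le b+3L^2n^{-1/2}$ for all $t\in[t_*+\frac1{100},S]$.
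\end{Lem}

\begin{proof}
If $t\le1/2$, let $s$ be the last absorption time in $[0,t]$; then $s\ge t_*$ by \eqref{frequent}. If $t>1/2$, let $s=S$. In both cases $a(t)\le a(s)$ and $N_t\ge N_s$. Now use $D=A+M-N$ and (b).
\end{proof}

\subsection{A maximum principle}

We now integrate \eqref{count} in space. Define
$$H(t,x):=\frac1n\int_0^xG(t,z)\,dz=\frac1n\sum_{i:\tau_i>t}(x-X^i_t)_+,$$
$$W(t,x):=\int_0^tQ^r\un_{(0,Z_{t-r}]}(x)\,dr.$$
The function $H(t,\cdot)$ is nondecreasing and vanishes on $[0,Z_t]$. We also need the deterministic functions
$$f(t,x):=u_t(x)+\int_0^tu_r(x)\,dr,\qquad\Lambda(t,x):=a(t)x-f(t,x).$$
One has $\Lambda(t,0)=\partial_x\Lambda(t,0)=0$ and
$$\partial_x^2\Lambda=2-2\partial_tf=2\big(1-u_t(x)\big)+\frac{2x}t\,p_t(x)>0.$$
Since $u_t(x)\ge2xp_t(x)$, it follows that for all $t\ge1/4$ and $x\ge0$,
\begin{equation}\label{Lambda}
|\Lambda-x^2|\le Cx^3,\qquad\Lambda\ge c\min(x,x^2),\qquad\partial_tf\ge-C(\tfrac12-t)_+.
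\end{equation}

\begin{Lem}\label{obstacle}
For $t\in[\frac14,L]$ and $x\in[0,L^2]$, the function $\Theta:=W-H$ satisfies
$$\Theta(t,x)=x\Delta_t-\Lambda(t,x)+\calE(t,x),\qquad|\calE(t,x)|\le CL\Big(\frac xn+\frac{x^{3/2}}{\sqrt n}\Big).$$
\end{Lem}

\begin{proof}
Differentiating both sides in $x$ shows that
$$\int_0^xg_r(z,y)\,dz=2xp_r(y)-u_r(x)+Q^r\un_{(0,y]}(x).$$
For $t\ge1/4$, we have $I(t,z)=2n(p_t(0)-p_t(z))+O(1/n)$ and $I(t,z)\le Cnz$. It remains to integrate \eqref{count} over $z\in[0,x]$ and to use (c).
\end{proof}

The function $W$ solves the heat equation above the curve $Z$, and equals $\Theta$ below it. Set
$$W^*(t):=\sup_{0\le y\le Z_t}W(t,y)=\sup_{0\le y\le Z_t}\Theta(t,y).$$

\begin{Lem}\label{maxp}
Let $0<h<h'<t$ and $x>0$. Then $W(t,x)\le\sup_{[0,t]}W^*$, and
$$W(t,x)\le\sup_{[t-h,t]}W^*+\frac x{\sqrt h}\sup_{[t-h',t]}W^*+\frac x{\sqrt{h'}}\sup_{[0,t-h']}W^*.$$
Moreover, if $Z\le\zeta$ on $[0,t]$, then $W^*\le\zeta^2$ on $[0,t]$.
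\end{Lem}

\begin{proof}
Freeze the path $Z$. Let $\beta$ be an auxiliary Brownian motion started at $x$, and let $\tau$ be its hitting time of $0$. Then
$$W(t,x)=\E_x\int_0^{t\wedge\tau}\un_{\beta_r\le Z_{t-r}}\,dr.$$
Let $\varrho$ be the first $r\in[0,t]$ with $\beta_r\le Z_{t-r}$. Since $Z$ is upper semicontinuous, this is the hitting time of a closed space-time set. The strong Markov property gives
$$W(t,x)=\E_x\big[W(t-\varrho,\beta_\varrho);\,\varrho<t\wedge\tau\big]\le\E_x\big[W^*(t-\varrho);\,\varrho<t\wedge\tau\big].$$
The first two bounds follow, because $\P_x(\tau>h)=u_h(x)\le x/\sqrt h$. The last one is a consequence of \eqref{hk3}.
\end{proof}

When $\Delta_t$ is small, $\Theta(t,\cdot)$ is close to a parabola.

\begin{Lem}\label{small}
Let $t\in[\frac14,S)$ and $b\in[n^{-2/3},2n^{-3/20}]$. If $\Delta_t\le b$, then $W^*(t)\le(\frac14+Cn^{-3/20})b^2$. If $\Delta_t=b$, then $\Theta(t,b/2)\ge(\frac14-Cn^{-3/20})b^2$.
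\end{Lem}

\begin{proof}
For $y\in[n^{-2/3},L^2]$, we have $|\calE(t,y)|\le CLn^{-1/6}y^2=o(\min(y,y^2))$. By \eqref{Lambda}, there is a constant $C_0\ge1$ such that $\Theta(t,y)<0$ for $C_0b\le y\le L^2$. For $y\le C_0b$, Lemma~\ref{obstacle} and \eqref{Lambda} give
$$|\Theta(t,y)-(y\Delta_t-y^2)|\le C(b+Ln^{-1/6})b^2\le Cn^{-3/20}b^2.$$
Since $Z_t\le L^2$, both claims follow.
\end{proof}

\subsection{The wasted drift at absorption times}\label{sec:waste}

Just before an absorption, all the drift is spent close to the origin, so many particles must be there. The next lemma expresses this as a lower bound on $H$.

\begin{Lem}\label{nondeg}
Let $s\ge1/4$ be an absorption time with $\Delta_s\ge n^{-1}$, and let $t=s-\Delta_s^2/(64L^2)$. Then $s-t=o(1)$, $\Delta_t=(1+o(1))\Delta_s$, and
$$H(t,x)\ge\frac{\Delta_s^2}{64L^2}\qquad\text{for all }x\ge\Delta_s/4.$$
The $o(1)$ terms are uniform in $s$.
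\end{Lem}

\begin{proof}
Since $\Delta_s\le C\sqrt s\le C\sqrt L$, we have $s-t\le C/L$. By \eqref{holder}, $|\Delta_t-\Delta_s|\le C\Delta_s/L$.

Let $\ell=L\sqrt{s-t}=\Delta_s/8$. By (a), the particle absorbed at time $s$ stays below $\ell$ during $[t,s)$. Hence $Z\le\ell$ on this interval. If particle $i$ is pushed at a time $t'\in[t,s)$, then (a) gives
$$X^i_t+n\int_t^{t'}\phi^i_r\,dr-\ell\le X^i_{t'}=Z_{t'}\le\ell.$$
It follows that $n\int_t^s\phi^i_r\,dr\le(2\ell-X^i_t)_+$ for each particle alive at time $t$. The whole drift is used during $[t,s)$, so summing over $i$ gives $s-t\le H(t,2\ell)$.
\end{proof}

We compare this with the upper bounds on $H=W-\Theta$ given by the maximum principle. A first comparison rules out a return to the origin after a large excursion of $Z$.

\begin{Lem}\label{rough}
One has $\Delta_t\le n^{-1/6}$ for all $t\in[\frac14,S]$.
\end{Lem}

\begin{proof}
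By Lemmas~\ref{early} and~\ref{interp}, it suffices to show that $\Delta_s\le n^{-9/50}$ at every absorption time $s\ge1/4$. Suppose that this fails at $s$, and let $t$ be as in Lemma~\ref{nondeg}. Put $\mu=n^{-1/5}$. Since $\Delta_t>2\zeta_1$, we have $t>\frac12-\mu$.

Let $F(y)=f(t,y)-yN_t/n$. By \eqref{Lambda}, $F''\ge-2-C\mu$. By (b), $F'(0)=a(t)-N_t/n=(1+o(1))\Delta_s$. So $F$ increases on $[0,\Delta_s/4]$, and its maximizer $x$ on $[0,L^2]$ satisfies $x\ge\Delta_s/4$ and $F(x)\ge0$.

For $t'\in[\frac12-\mu,t]$ and $y\le L^2$, Lemma~\ref{obstacle} and (b) give
$$\Theta(t',y)=f(t',y)-yN_{t'}/n+O(L^4n^{-1/2}).$$
Here $N_{t'}\ge N_t$, and $f(t',y)\le f(t,y)+C\mu^2$ by \eqref{Lambda}. Hence $W^*(t')\le F(x)+Cn^{-2/5}$. For $t'\le\frac12-\mu$, we have $W^*(t')\le\zeta_1^2=L^2n^{-2/5}$. Lemma~\ref{maxp} now yields
$$W(t,x)\le F(x)+CL^2n^{-2/5}.$$
Since $\Theta(t,x)\ge F(x)-CL^4n^{-1/2}$, we get $H(t,x)\le CL^2n^{-2/5}$. Lemma~\ref{nondeg} then gives $\Delta_s\le CL^2n^{-1/5}$, a contradiction.
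\end{proof}

A second comparison, made over a short time window, improves any such bound.

\begin{Lem}\label{improve}
Let $\gamma\in[\frac3{20},\frac{12}{25}]$ and $t_*\in[\frac14,\frac{39}{100}]$, and assume that $\Delta\le n^{-\gamma}$ on $[t_*,S]$. Then $\Delta_s\le\frac12n^{-5\gamma/4}$ at every absorption time $s\ge t_*+\frac1{100}$.
\end{Lem}

\begin{proof}
Suppose that this fails at $s$, and let $t\ge t_*+\frac1{200}$ be as in Lemma~\ref{nondeg}. Put $x=\Delta_t/2\ge\Delta_s/4$ and $h=n^{-4\gamma/3}$. Note that $n^{-2/3}\le h\le\Delta_t\le n^{-\gamma}$.

For $t'\in[t-h,t]$, the monotonicity of $N$ and (b) give
$$\Delta_{t'}-\Delta_t\le\frac{R(t')-R(t)}n\le C\Big(h+\frac Ln+\frac{Lh^{1/4}}{\sqrt n}\Big)\le CLh.$$
We apply Lemma~\ref{small} with $b=\Delta_t+CLh$ on $[t-h,t]$, and with $b=n^{-\gamma}$ on $[t_*,t]$. On $[0,t_*]$ we have $W^*\le\zeta_0^2\le CL^2h$. Since $n^{-2\gamma}/\sqrt h=h$, Lemma~\ref{maxp} with $h'=t-t_*$ yields
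$$W(t,x)\le\big(\tfrac14+Cn^{-3/20}\big)(\Delta_t+CLh)^2+CL^2h\Delta_t.$$
Subtracting the lower bound on $\Theta(t,x)$ from Lemma~\ref{small}, and using Lemma~\ref{nondeg}, we obtain
$$\frac{\Delta_s^2}{64L^2}\le H(t,x)\le Cn^{-3/20}\Delta_s^2+CL^2h\Delta_s.$$
As $L^2n^{-3/20}\to0$, this gives $\Delta_s\le CL^4n^{-4\gamma/3}$. But $\gamma/12>4/1000$, so the last quantity is $o(n^{-5\gamma/4})$, a contradiction.
\end{proof}

We can now show that push-the-laggard nearly attains the bound \eqref{basic}.

\begin{Pro}\label{attain}
On $\Omega_n$, one has $S\in[\frac{39}{100},1]$ and $R(S)\le U+n^{2/5}$. Moreover, for every $t\in[\frac25,\infty]$, with $N_\infty=U$,
$$0\le\inf_{1/4\le s\le t\wedge1}R(s)-N_t\le n^{2/5}.$$
\end{Pro}

\begin{proof}
Let $\gamma_j=\frac35(\frac45)^{6-j}$ and $t_j=\frac14+\frac j{50}$, so that $\frac3{20}\le\gamma_0\le\frac16$ and $\gamma_5=\frac{12}{25}$. We claim that $\Delta\le n^{-\gamma_j}$ on $[t_j,S]$ for $0\le j\le5$. For $j=0$, this is Lemma~\ref{rough}. Lemmas~\ref{improve} and~\ref{interp} lead from $j$ to $j+1$ when $j\le4$, because $3L^2n^{-1/2}\le\frac12n^{-12/25}$.

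One more application of Lemma~\ref{improve} shows that $D(s)\le n^{2/5}$ at all absorption times $s\ge\frac{36}{100}$. By \eqref{frequent}, $S\ge\frac{39}{100}$, and so $R(S)\le U+n^{2/5}\le R(\frac12)+n^{2/5}$. By (b), this implies $a(S)\le a(\frac12)+o(1)$, hence $S\le1$.

Finally, let $s$ be the last absorption time in $[0,t]$. Then $\frac{39}{100}\le s\le t\wedge1$ and $N_t=N_s\ge R(s)-n^{2/5}$. The other inequality is \eqref{basic}.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{value}]
On $\Omega_n$, Proposition~\ref{attain} gives
\begin{equation}\label{final}
U=A(\tfrac12)+M(\tfrac12)-\sigma\Gamma_n+O(n^{2/5}).
\end{equation}
All the terms are deterministically bounded by $Cn^2$, so \eqref{final} also holds in $L^2$. Note that $n^{2/5}=o(\sigma)$. By Proposition~\ref{local}(i), $\E[U]\ge na(\frac12)-O(\sigma)$. Thus Proposition~\ref{local}(ii) applies, and
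$$\E[U]=\frac{4n}{\sqrt\pi}-\sigma\E[\Gamma]+o(\sigma).$$
This matches the upper bound of Section~\ref{sec:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}(ii) and Corollary~\ref{late}]
By \eqref{final}, $U-na(\frac12)-M(\frac12)$ is $o(\sqrt n)$ in $L^2$. By Lemma~\ref{bracket}, $\E[M(\frac12)^2]\sim4n/\sqrt\pi$. This gives the variance.

On $\Omega_n$, the point $\xi_n=(S-\frac12)/\delta$ belongs to $J_n$ and satisfies $\Pi_n(\xi_n)\ge\Gamma_n-n^{2/5}/\sigma$. By Proposition~\ref{local}(i), the sequence $(\xi_n)$ is tight. By Proposition~\ref{local}(ii), any limit point of $(M(\frac12)/\sqrt n,\Pi_n,\xi_n)$ has a third coordinate which maximizes the second. The maximizer is unique, and the joint convergence follows.

Lastly, Proposition~\ref{attain} shows that on $\Omega_n$,
$$\frac{N_{1/2+\delta v}-U}\sigma=\Gamma_n-\sup_{w\in J_n,\ w\le v}\Pi_n(w)+o(1).$$
Proposition~\ref{local} then yields Corollary~\ref{late}.
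\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Heat kernel estimates}

The bound $|\partial_rp_r(x)|\le Cr^{-3/2}$ gives $|p_{r+h}-p_r|\le C\min(r^{-1/2},hr^{-3/2})$. Therefore
\begin{equation}\label{hk1}
\int_0^hp_r(0)\,dr+\int_0^\infty\sup_x|p_{r+h}(x)-p_r(x)|\,dr\le C\sqrt h.
\end{equation}
In the same way, $|g_r(x,y)|\le C\min(r^{-1/2},x^2r^{-3/2})$, so that
\begin{equation}\label{hk2}
\int_0^\infty\sup_y|g_r(x,y)|\,dr\le Cx.
\end{equation}
The potential kernel of Brownian motion and the Green function of the half-line give
\begin{equation}\label{hk3}
\begin{gathered}
\int_0^\infty\big(p_r(0)-p_r(x)\big)dr=|x|,\\
\int_0^\infty Q^r\un_{(0,\zeta]}(x)\,dr=\int_0^\zeta2\min(x,y)\,dy\le\zeta^2.
\end{gathered}
\end{equation}

\begin{Lem}\label{glem}
For any measurable function $z:(0,t)\to[0,\zeta]$,
$$\int_0^tg_r(\zeta,z_r)\,dr\ge-2\min\big(\zeta,\zeta^2p_t(0)\big).$$
\end{Lem}

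\begin{proof}
For $0\le y\le\zeta$,
$$-r\,\partial_yg_r(\zeta,y)=2yp_r(y)+(\zeta-y)p_r(\zeta-y)-(\zeta+y)p_r(\zeta+y).$$
This is nonnegative, because $p_r(\zeta+y)$ is the smallest of the three densities and $\zeta+y=2y+(\zeta-y)$. So we may assume that $z\equiv\zeta$. Now
$$g_r(\zeta,\zeta)=\big(p_r(0)-p_r(2\zeta)\big)-2\big(p_r(0)-p_r(\zeta)\big).$$
By \eqref{hk3}, its integral over $(0,t)$ is at least $-2\zeta$, and its integral over $(0,\infty)$ vanishes. With $\omega=e^{-\zeta^2/2r}$, we have $1-\omega^4\le4(1-\omega)$, so $g_r(\zeta,\zeta)\le2p_r(0)(1-\omega)\le\zeta^2p_r(0)/r$. The integral over $(t,\infty)$ is thus at most $2\zeta^2p_t(0)$.
\end{proof}

\subsection{Proof of Lemma~\ref{good}}\label{sec:good}

Call an event negligible if its probability is $O(n^{-k})$ for every $k$. A union of polynomially many events, with uniform bounds of this kind, is negligible.\medskip

(a) Until its absorption, each particle lies above $1/n+B^i$. These $K$ processes are independent, and each stays positive up to time $n^{-2}$ with probability $u_1(1)>1/2$. So $\{N_{n^{-2}}=0\}$ is negligible. The modulus of continuity follows from the Gaussian tail bound for the oscillation of $B^i$ on dyadic intervals of length at least $n^{-100}/2$.\medskip

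(b) Use Corollary~\ref{incr} and Markov's inequality with $q$ large. Outside a negligible event, $|M(\frac12)|\le\sqrt{Ln}$, and the increment bound holds with $\sqrt L$ in place of $L$ for all pairs of grid points $s_k$ in $[\frac18,L+1]$. The inequalities \eqref{sandwich} extend this to all times.\medskip

(c) Take a grid with time step $n^{-100}$, starting from $n^{-2}$, and with space step $\eta=n^{-40}$. By \eqref{countmom}, outside a negligible event the bound holds with $\sqrt L$ in place of $L$ at all grid points in $[n^{-2},L+1]\times[0,L^2+1]$.

Let $t^-\le t\le t^+$ be consecutive grid times. By (a), no particle goes down by more than $\eta$ during $[t^-,t^+]$, so
$$G\big(t^+,(x-\eta)_+\big)\le G(t,x)\le G(t^-,x+\eta).$$
Since $G$ is nondecreasing in $x$, the value $G(t,x)$ lies between the values of $G$ at two neighbouring grid points.

It remains to check that the first two terms on the right of \eqref{count} vary by $O(1)$ between such points. For $t\ge n^{-2}$, the derivatives of $I$ are $O(n^4)$. Write the second term as $n\int_0^tg_{t-t'}(x,Z_{t'})\,dt'$. It changes by at most $Cn\sqrt h$ when $t$ changes by $h$, by \eqref{hk1}. It changes by at most $Cn|x-x'|^{1/2}L^{1/4}$ when $x$ is replaced by $x'$, since $|p_r(y)-p_r(y')|\le C|y-y'|^{1/2}r^{-3/4}$. This proves (c).\medskip

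(d) We have $N_1\le R(\frac12)$ and $a(\frac12)<3$, so $\{N_1>3n\}$ is negligible by Corollary~\ref{incr}. Work on the complementary event, which is known at time $1$. For $t\ge1$, let $\Psi_t=\sum_{i:\tau_i>t}e^{-X^i_t/3}$, so that $e^{-Z_t/3}\ge\Psi_t/(3n)$.

The process $\Psi$ decreases by $1$ at each absorption. Between absorptions, its drift is
$$\frac1{18}\Psi_t-\frac n3e^{-Z_t/3}\le-\frac1{18}\Psi_t.$$
Hence $\E[\Psi_L;N_1\le3n]\le3ne^{-(L-1)/18}$. Moreover, for $t\ge L$, the sum of $\Psi_t$ and the number of absorptions in $(L,t]$ is a supermartingale. Therefore
$$\P(S>L,\ N_1\le3n)\le3ne^{-(L-1)/18},$$
and this event is negligible.\qed

\begin{thebibliography}{99}

\bibitem{aldous} D.~Aldous. ``Up the River'' game story. Unpublished note, available from the author's list of open problems, 2002.

\bibitem{bfh} T.~Blore, D.~G.~M. Flynn and B.~Hambly. Particle systems and the supercooled Stefan problem: long time behaviour and fluctuations. arXiv:2611.17200, 2026.

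\bibitem{cdgr} F.~C\'erou, B.~Delyon, A.~Guyader and M.~Rousset. A central limit theorem for Fleming--Viot particle systems with hard killing. arXiv:1709.06771, 2017.

\bibitem{daniels} H.~E. Daniels. The maximum of a Gaussian process whose mean path has a maximum, with an application to the strength of bundles of fibres. \emph{Adv. in Appl. Probab.}, 21:315--333, 1989.

\bibitem{dt} A.~Dembo and L.-C. Tsai. Equilibrium fluctuation of the Atlas model. \emph{Ann. Probab.}, 45:4529--4560, 2017.

\bibitem{friedman} A.~Friedman. \emph{Variational Principles and Free-Boundary Problems}. Wiley, 1982.

\bibitem{groeneboom} P.~Groeneboom. Brownian motion with a parabolic drift and Airy functions. \emph{Probab. Theory Related Fields}, 81:79--109, 1989.

\bibitem{kp} J.~Kim and D.~Pollard. Cube root asymptotics. \emph{Ann. Statist.}, 18:191--219, 1990.

\bibitem{ms} H.~P. McKean and L.~A. Shepp. The advantage of capitalism vs.\ socialism depends on the criterion. \emph{J. Math. Sci.}, 139:6589--6594, 2006.

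\bibitem{ry} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{tt} W.~Tang and L.-C. Tsai. Optimal surviving strategy for drifted Brownian motions with absorption. \emph{Ann. Probab.}, 46:1597--1650, 2018.

\bibitem{v14} D.~Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. \emph{ESAIM Probab. Stat.}, 18:441--467, 2014.

\end{thebibliography}

\end{document}
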